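\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\GL}{\operatorname{GL}}

\title{Four Special Directions over Prime Fields:\\
The Classification without a Computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subset of $\F_p^2$ has a special direction wherever two parallel lines
contain different numbers of its points. Wang showed by a computer search
that, over all primes $p\ge5$, the sets with exactly four special
directions fall into $54$ affine classes, all with $p\le17$. We give a
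short proof that can be checked by hand. Each special direction receives a
label modulo $4p$. Four labels and a cross-ratio determine the set, and
the labels satisfy two additive equations. The phases of four Gauss sums
exclude all primes $p\ge29$. For the seven smaller primes the equations
are solved from one small table, and the classes are counted by permuting
cross-ratios.
\end{abstract}

\section{Introduction}
Throughout, $p\ge5$ is a prime. A \emph{direction} of $\F_p^2$ is a
parallel class of lines. It is \emph{special} for $S\subseteq\F_p^2$ if
two of its lines meet $S$ in different numbers of points. The notion goes
back to Ghidelli \cite{Ghidelli} and generalizes the determined directions
of R\'edei \cite{Redei}. Kiss and Somlai \cite{KissSomlai} described the
sets with at most three special directions. By a theorem of Ghidelli, Kiss
and Somlai \cite{GKS}, any fixed larger number occurs for only finitely
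many primes. Wang \cite{Wang} found all sets with exactly four special
directions by computer, and asked for a computer-free proof that $17$ is
the last prime at which they exist \cite[Section~8]{Wang}. Here we prove
the whole classification without a computer.

For a nonzero linear form $\ell$, put $a_\ell(t)=|S\cap\{\ell=t\}|$. The
\emph{projection polynomial} $q_\ell\in\F_p[t]$ has degree less than $p$
and agrees with $a_\ell$ modulo $p$. Lines with $p$ points of $S$ are
\emph{full}, and lines with none are \emph{empty}. A set with exactly four
special directions also has a nonspecial one, so its size is $np$ for some
$1\le n\le p-1$. We first reprove Wang's structure theorem.

\begin{theorem}[Center and reflection; {\cite[Theorem~1.1]{Wang}}]
\label{thm:reflection}
Suppose that $S\subseteq\F_p^2$ has exactly four special directions. Then
$\deg q_\ell=2$ in each of them, and exactly one point $c$ makes all the
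polynomials $q_\ell(\ell(c)+t)$ even in $t$. Precisely one of two cases
occurs.
\begin{enumerate}
\item \emph{(Central case.)} $S=2c-S$.
\item \emph{(Noncentral case.)} There is a unique full line $L$, the line
$L'=2c-L$ is the unique empty line, and
$\one_S(z)-\one_S(2c-z)=\one_L(z)-\one_{L'}(z)$ for all $z$. The sets
$S\setminus L$ and $S\cup L'$ are symmetric about $c$, and their special
directions are those of $S$.
\end{enumerate}
In both cases, deleting at most two parallel full lines from $S$ leaves a
nonempty set without full lines.
\end{theorem}

The main result is the following.

\begin{theorem}[Classification; {\cite[Theorem~1.2]{Wang}}]
\label{thm:classification}
A subset of $\F_p^2$ with exactly four special directions exists if and
only if $p\in\{5,7,11,13,17\}$. Up to affine equivalence there are $54$
such sets in total, distributed as in Table~\ref{tab:spectrum}. The $27$
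sets of Table~\ref{tab:representatives} and their complements represent
every class exactly once.
\end{theorem}

\begin{table}[ht]
\centering
\caption{Numbers of affine classes, by size and by case of
Theorem~\ref{thm:reflection}.}
\label{tab:spectrum}
\medskip
\begin{tabular}{rrlrr}
\toprule
$p$&Total&$n:$ classes of size $np$&Central&Noncentral\\
\midrule
5 &12&$1:1,\ 2:5,\ 3:5,\ 4:1$&8&4\\
7 &22&$2:2,\ 3:9,\ 4:9,\ 5:2$&16&6\\
11&12&$3:1,\ 4:2,\ 5:3,\ 6:3,\ 7:2,\ 8:1$&10&2\\
13&6 &$5:2,\ 6:1,\ 7:1,\ 8:2$&6&0\\
17&2 &$8:1,\ 9:1$&2&0\\
\bottomrule
\end{tabular}
\end{table}

In particular, the threshold $T_4$ of \cite[Question~2]{GKS} equals $17$.
Our proof attaches to the special directions four labels
$w_1,\dots,w_4\in\Z/4p\Z$ satisfying
\[
 \sum_i w_i\equiv4n\pmod{4p},\qquad \sum_iV(w_i)=n(p-n),
\]
where $V$ is an even function generated by a one-line recurrence. We need
its values only for $p\le23$; there are $98$ of them, all printed in
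Table~\ref{tab:V}. Apart from textbook facts about Gauss sums, Fourier
series and cross-ratios, everything we use is proved here.

\subsection{Relation to earlier work}
The proof in \cite{Wang} excludes $p\ge2048$ analytically and then runs
three computations. These are a variance test at the $297$ primes from
$41$ to $2039$, a search through about $28$ million parameter tuples for
$19\le p\le37$, and an enumeration of $2706$ point sets for $p\le17$,
which are sorted into $\GL(2,p)$-orbits. None of them is needed below.

We keep several ideas from earlier papers. The degree bound for projection
polynomials is due to Kiss and Somlai
\cite[Proposition~3.1]{KissSomlai}; we derive it by the usual differencing
argument. Lemma~\ref{lem:incidence}, and the plan of contradicting it by a
lower bound on variances, come from \cite[Proposition~3.3 and
Section~6]{GKS}. From Wang we take the normal form
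\eqref{eq:forms}--\eqref{eq:A}, the common vertex, the recognition of an
indicator function $Y$ through $\E[Y(Y-1)]=0$
\cite[Proposition~5.1]{Wang}, and the choice of representatives. Our
recurrence refines the moment recurrence used as a check in
\cite[Appendix~B.2]{Wang}. The relation among the quadratic characters of
the leading coefficients is exploited for $p=13$ in
\cite[Appendix~A]{Wang}.

Three changes produce the simplification. First, we normalize each
projection function by subtracting its constant term, and index it by its
sign and its mean. Full lines then need no separate treatment, and the
four conditions on means in Wang's criterion disappear. Second, we bound
the four variances together, by the standard device of a periodic
minorant, and use the fact that the four Gauss sums involved cannot be in
phase. This lowers the analytic cutoff from $2048$ to $29$. Third, the
cross-ratio does not occur in the label equations, so the orbit
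computation becomes a count of at most three cross-ratios per solution.

\subsection{Organization}
Theorem~\ref{thm:reflection} is proved in Section~\ref{sec:center}.
Section~\ref{sec:labels} translates existence and equivalence into
statements about labels, and Section~\ref{sec:large} disposes of the
primes $p\ge29$. In Section~\ref{sec:list} we solve the label equations
and deduce Theorem~\ref{thm:classification}.

\section{Quadratic projections and reflection}\label{sec:center}
Let $S$ have $np$ points and exactly four special directions. Number them,
and choose coordinates in which they are given by the forms
\begin{equation}\label{eq:forms}
 (\ell_1,\ell_2,\ell_3,\ell_4)=(x,\ y,\ y-x,\ y-rx),\qquad r\ne0,1.
\end{equation}
Thus $r\in\F_p$ is the \emph{cross-ratio} of the numbered directions.
Write $a_i=a_{\ell_i}$ and $q_i=q_{\ell_i}$. Means and variances of
functions on $\F_p$ or $\F_p^2$ refer to the uniform distribution. Any two
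of the $\ell_i$ are coordinates on $\F_p^2$, so they are pairwise
independent as random variables.

\begin{lemma}[Two identities]\label{lem:incidence}
We have
\begin{gather}
 \sum_i a_i(\ell_i(z))=3n+p\one_S(z)\qquad(z\in\F_p^2),
 \label{eq:incidence}\\
 \sum_i\Var a_i=n(p-n).\label{eq:variance}
\end{gather}
\end{lemma}
\begin{proof}
The counts on the $p+1$ lines through $z$ add up to $np+p\one_S(z)$, and
the $p-3$ lines in nonspecial directions account for $(p-3)n$. This is
\eqref{eq:incidence}. Taking variances gives \eqref{eq:variance}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reflection}]
Modulo $p$, identity \eqref{eq:incidence} says that
$\sum_iq_i(\ell_i(z))=3n$. For $j=2,3,4$ pick $h_j\in\ker\ell_j$ with
$\ell_1(h_j)=1$. Taking differences along $h_2,h_3,h_4$ removes every term
but the first, so the third difference of $q_1$ vanishes. As $\deg q_1<p$,
this forces $\deg q_1\le2$. The same holds for each $i$. Write
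$q_i=A_it^2+B_it+C_i$. Then $\sum_iA_i\ell_i^2=0$ and $\sum_iB_i\ell_i=0$,
and the first relation is equivalent to
\begin{equation}\label{eq:A}
 (A_1,A_2,A_3,A_4)=\lambda\,(-r(r-1),\ r-1,\ -r,\ 1)
\end{equation}
for some $\lambda\in\F_p$.

Suppose that $\lambda=0$. If some $q_i$ were constant, the nonconstant
function $a_i$ would take only the values $0$ and $p$. Its variance would
be $n(p-n)$, leaving nothing in \eqref{eq:variance} for the other three.
So each $q_i$ has degree one, and each $a_i$ takes $p$ distinct integer
values. But then $\sum_i\Var a_i\ge(p^2-1)/3>n(p-n)$. Hence
$\lambda\ne0$, and all $A_i$ are nonzero.

Polarization gives $\sum_iA_i\ell_i(c)\ell_i=0$ for every point $c$. Thus
$c\mapsto(-2A_i\ell_i(c))_i$ is an injective linear map from $\F_p^2$ to
the two-dimensional space of linear relations among the $\ell_i$. Exactly
one $c$ is therefore mapped to $(B_i)_i$. This is the required point,
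since $q_\ell$ is constant in nonspecial directions. Move $c$ to the
origin. We can then choose integers $\delta_i$ with
\begin{equation}\label{eq:delta}
 a_i(t)\equiv A_it^2+\delta_i\pmod p,\qquad \sum_i\delta_i=3n.
\end{equation}

The counts $a_i(t)$ and $a_i(-t)$ are congruent and lie in $[0,p]$. If
they are always equal, then $S=-S$ by \eqref{eq:incidence}. Otherwise some
line $L=\{\ell_i=t\}$ is full while $L'=-L$ is empty, and $S\ne-S$. A full
line cannot meet an empty one. So every full or empty line is parallel to
$L$ and corresponds to a root of $q_i$, and hence is $L$ or $L'$.
Subtracting \eqref{eq:incidence} at $-z$ from \eqref{eq:incidence} at $z$
now gives the identity of the noncentral case. That identity shows that
$S\setminus L$ and $S\cup L'$ are symmetric.

Finally, full and empty lines occur only in special directions, because
$0<n<p$. Deleting a full line or adding an empty one keeps the nonspecial
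directions nonspecial and changes each $q_i$ by a constant. It therefore
preserves the special directions. If $S$ has a full line, delete all full
lines in its direction. There are at most two, since $\deg q_i=2$. What
remains has no full line, and is nonempty because it has special
directions.
\end{proof}

\section{Labels and cross-ratios}\label{sec:labels}
Let $\chi$ be the quadratic character modulo $p$, with $\chi(0)=0$. For
$A\in\F_p^\times$, a \emph{window} for $A$ is a function $b:\F_p\to\Z$
such that
\[
 b(t)\equiv At^2\pmod p,\qquad \max b-\min b\le p.
\]
Its \emph{sign} is $\varepsilon=\chi(A)$. Its mean $\psi$ is an integer,
since $\sum_tt^2=0$ in $\F_p$. We call $b$ \emph{split} if
$\max b-\min b=p$. The functions $a_i-\delta_i$ from \eqref{eq:delta} are
windows.

\begin{lemma}[Sliding a window]\label{lem:window}
For each $A\ne0$, every integer $\psi$ is the mean of a window $b$, which
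is unique up to replacing $b(t)$ by $b(-t)$. It is even unless it is
split. Its multiset of values depends only on $\varepsilon$ and $\psi$.
Raising $\psi$ by one replaces one copy of the least value $u$ by $u+p$,
and adds $2(u-\psi)+p-1$ to the variance.
\end{lemma}
\begin{proof}
List the integers in nondecreasing order, writing $u$ once for each
solution of $At^2\equiv u$, that is, $1+\varepsilon\chi(u)$ times. Moving
$p$ places along this list adds $p$. If a window has least value $u$, then
$b(t)$ is the only integer in $[u,u+p]$ congruent to $At^2$, except that
$u$ and $u+p$ are both available when $At^2\equiv u$. So the values of $b$
form a block of $p$ consecutive terms of the list. Conversely, a block
with first term $u$ comes from a single, even, window if it omits $u+p$.
If it contains $u+p$, it comes from two windows, exchanged by
$t\mapsto-t$.

Sliding the block one place replaces $u$ by $u+p$. The mean grows by $1$,
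so each integer is the mean of exactly one block. The mean square grows by
$2u+p$, and hence the variance by $2u+p-(2\psi+1)$.
\end{proof}

We record the sign and the mean in one number. Define the \emph{label} of
a window as
\[
 w=4\psi-mp\in\Z/4p\Z,\qquad
 m=\begin{cases}1-\varepsilon&\text{if }p\equiv1\pmod4,\\
                2-\varepsilon&\text{if }p\equiv3\pmod4.\end{cases}
\]
The labels are all the even residues if $p\equiv1\pmod4$, and all the odd
residues otherwise. The class of $w$ modulo $4$ encodes $\varepsilon$, and
its class modulo $p$ encodes $\psi$ modulo $p$. Adding $p$ to $\psi$ just
adds $p$ to the window. Hence the label determines the variance, denoted
$V(w)$, and whether the window is split; in that case we call $w$ split.
The window $-b$ has sign $\chi(-1)\varepsilon$ and mean $-\psi$, so its
label is $-w$. With Lemma~\ref{lem:window} this gives
\begin{equation}\label{eq:recurrence}
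 V(-w)=V(w),\qquad V(w+4)=V(w)+2(u-\psi)+p-1.
\end{equation}

The label $w_i$ of the $i$th special direction of $S$ is that of
$a_i-\delta_i$. It depends only on $n$, on $\chi(A_i)$ and on the value of
$q_i$ at its vertex, so it is an affine invariant.

Let $1\le n\le p-1$. A quadruple $\mathbf w=(w_1,\dots,w_4)$ of labels is
\emph{feasible} for $n$ if
\begin{equation}\label{eq:feasible}
 \sum_iw_i\equiv4n\pmod{4p},\qquad \sum_iV(w_i)=n(p-n).
\end{equation}
In terms of the signs $\varepsilon_i$ and means $\psi_i$, the congruence
says exactly that $\prod_i\varepsilon_i=1$ and
$\sum_i\psi_i\equiv n\pmod p$. An element $r\in\F_p\setminus\{0,1\}$ is
\emph{admissible} for $\mathbf w$ if
\begin{equation}\label{eq:admissible}
 \chi(-r)=\varepsilon_3\varepsilon_4,\qquad
 \chi(r-1)=\varepsilon_2\varepsilon_4.
\end{equation}

\begin{proposition}[Existence and uniqueness]\label{prop:criterion}
A set of size $np$ with exactly four special directions, numbered so as to
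have labels $\mathbf w$ and cross-ratio $r$, exists if and only if
$\mathbf w$ is feasible for $n$ and $r$ is admissible for $\mathbf w$. It
is unique up to affine equivalence, and it is noncentral if and only if
some $w_i$ is split.
\end{proposition}
\begin{proof}
Given the set, normalize it as in \eqref{eq:forms} and \eqref{eq:delta}.
The windows $b_i=a_i-\delta_i$ have means $n-\delta_i$, which sum to $n$.
By \eqref{eq:A}, their signs have product $1$ and satisfy
\eqref{eq:admissible}. Together with \eqref{eq:variance}, this proves
necessity.

Conversely, take any $\lambda$ with $\chi(\lambda)=\varepsilon_4$ and
define the $A_i$ by \eqref{eq:A}. Then $\chi(A_i)=\varepsilon_i$ for all
$i$. By Lemma~\ref{lem:window} there are windows $b_i$ for $A_i$, with
labels $w_i$, whose means $\psi_i$ sum to exactly $n$. Since
$\sum_iA_i\ell_i^2=0$, the function
\[
 Y(z)=\frac1p\sum_ib_i(\ell_i(z))
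\]
takes integer values. Its mean is $n/p$, and by pairwise independence its
variance is $n(p-n)/p^2$. So the nonnegative function $Y(Y-1)$ has mean
zero, and $Y$ is the indicator of a set of size $np$. Summing $Y$ along a
line gives $b_i(t)+n-\psi_i$ if the line is $\ell_i=t$, and gives $n$ in
all other directions. This set therefore has the required special
directions and labels.

A label $w_i$ is split exactly when $a_i$ takes both values $0$ and $p$.
The two lines concerned correspond to the two roots of $q_i$, so they are
reflections of each other. By Theorem~\ref{thm:reflection}, this happens
for exactly one $i$ in the noncentral case and for none in the central
case.

For uniqueness, normalize two sets with the same $\mathbf w$ and $r$.
Dilations multiply $\lambda$ by arbitrary nonzero squares, so we may
assume that the sets have the same $A_i$. The labels and $n$ determine
$\delta_i$ modulo $p$, so we may also use the same $\delta_i$. By
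Lemma~\ref{lem:window}, the nonsplit windows of the two sets agree and are
even. After applying $z\mapsto-z$ to one set if necessary, the split
window, if there is one, agrees too. The sets then coincide by
\eqref{eq:incidence}.
\end{proof}

\begin{lemma}[Counting classes]\label{lem:count}
Let $\mathbf w$ be feasible. The number of admissible $r$ is
\begin{equation}\label{eq:N}
 N=\begin{cases}
 (p-2-3\chi(-1))/4&\text{if all $w_i$ are congruent modulo }4,\\
 (p-2+\chi(-1))/4&\text{otherwise.}
 \end{cases}
\end{equation}
The sets with labels $\mathbf w$ form a single affine class if $N=1$, if
$N=2$ and two labels are equal, or if $N=3$ and three labels are equal.
They form two classes if $N=3$ and $w_1=w_2\ne w_3=w_4$.
\end{lemma}
\begin{proof}
Summed over $r\ne0,1$, each of $\chi(-r)$, $\chi(r-1)$ and
$\chi(-r(r-1))=\chi(r^{-1}-1)$ gives $-\chi(-1)$. Hence
\begin{align*}
 4N&=\sum_{r\ne0,1}\bigl(1+\varepsilon_3\varepsilon_4\chi(-r)\bigr)
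       \bigl(1+\varepsilon_2\varepsilon_4\chi(r-1)\bigr)\\
   &=p-2-\chi(-1)(\varepsilon_3\varepsilon_4
       +\varepsilon_2\varepsilon_4+\varepsilon_2\varepsilon_3),
\end{align*}
which is \eqref{eq:N} because $\prod_i\varepsilon_i=1$.

An affine equivalence preserves labels and cross-ratios, but may renumber
directions with equal labels. By Proposition~\ref{prop:criterion}, the
classes thus correspond to the orbits of the admissible $r$ under the
permutations of $\{1,2,3,4\}$ that fix $\mathbf w$. The three
transpositions of any three indices act on the cross-ratio as
$r\mapsto1/r$, $1-r$ and $r/(r-1)$, in some order. Each has just one fixed
point in $\F_p\setminus\{0,1\}$, and these points $-1$, $1/2$, $2$ are
distinct. So if $N=2$, a transposition fixing $\mathbf w$ exchanges the
two values. If $N=3$ and three labels are equal, no orbit has size one,
and there is a single orbit. In the last case the group is generated by
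$(12)$ and $(34)$. Both act as $r\mapsto1/r$, so the orbits have sizes one
and two.
\end{proof}

\section{Excluding the large primes}\label{sec:large}
Write $e(x)=\exp(2\pi\mathrm ix)$. Recall that
$\sum_{t\in\F_p}e(At^2/p)=\chi(A)g$ for $A\ne0$, where $g^2=\chi(-1)p$.

\begin{proposition}\label{prop:large}
If a subset of $\F_p^2$ has exactly four special directions, then
$p\le23$.
\end{proposition}
\begin{proof}
Normalize the set as in \eqref{eq:delta}, and consider the functions
\[
 X_i=\frac{a_i-n}{p}+\frac{2n-p}{8p}
\]
on $\F_p$. By \eqref{eq:variance},
\begin{equation}\label{eq:upper}
 \sum_i\E X_i^2=\frac14-\frac{3(2n-p)^2}{16p^2}\le\frac14.
\end{equation}
For $p\nmid k$ we have
\[
 \E\,e(kX_i)=\frac{\chi(kA_i)g}{p}\;
 e\!\left(\frac{k(\delta_i-n)}p+\frac{k(2n-p)}{8p}\right).
\]
Write this number as $p^{-1/2}\exp(\mathrm i\varphi_i)$. Since
$A_1A_2A_3A_4$ is a square, $g^4=p^2$ and $\sum_i\delta_i=3n$, multiplying
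over $i$ gives $\sum_i\varphi_i\equiv k\pi\pmod{2\pi}$. For odd $k$, the
sum-to-product formula therefore yields
\[
 \Bigl|\sum_i\cos\varphi_i\Bigr|
 \le2\Bigl|\cos\frac{\varphi_1+\varphi_2}2\Bigr|
   +2\Bigl|\sin\frac{\varphi_1+\varphi_2}2\Bigr|\le2\sqrt2.
\]
Thus $M_k=\sum_i\E\cos(2\pi kX_i)$ satisfies
\begin{equation}\label{eq:M}
 |M_k|\le\begin{cases}
 2\sqrt2/\sqrt p&\text{if $k$ is odd and }p\nmid k,\\
 4/\sqrt p&\text{if $k$ is even and }p\nmid k,\\
 4&\text{if }p\mid k.
 \end{cases}
\end{equation}

Let $\|x\|$ be the distance from $x$ to $\Z$, and let $f(x)$ be the
average of $\|x+y\|^2-y^2$ over $y\in[-\frac1{12},\frac1{12}]$. Since
$\|x+y\|^2-y^2\le x^2+2xy$, we have $f(x)\le x^2$ for all real $x$.
Averaging the Fourier series
$\|x\|^2=\frac1{12}+\sum_{k\ge1}(-1)^k(\pi k)^{-2}\cos(2\pi kx)$ gives
\[
 f(x)=\frac{35}{432}+\frac6{\pi^3}\sum_{k\ge1}
       \frac{(-1)^k\sin(\pi k/6)}{k^3}\cos(2\pi kx).
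\]
For odd $k$, the value of $|\sin(\pi k/6)|$ is $1$ if $3\mid k$ and $1/2$
otherwise. For even $k$, it is $0$ if $3\mid k$ and $\sqrt3/2$ otherwise.
Consequently
\[
 \sum_{k\text{ odd}}\frac{|\sin(\pi k/6)|}{k^3}=\frac{49}{108}\zeta(3),
 \qquad
 \sum_{k\text{ even}}\frac{|\sin(\pi k/6)|}{k^3}
 =\frac{13\sqrt3}{216}\zeta(3).
\]
By \eqref{eq:upper} we have $\sum_i\E f(X_i)\le1/4$. Inserting the series
for $f$ and using \eqref{eq:M}, we obtain
\[
 \frac2{27}=\frac{35}{108}-\frac14
 \le\frac{(49\sqrt2+13\sqrt3)\,\zeta(3)}{9\pi^3\sqrt p}
    +\frac{24\,\zeta(3)}{\pi^3p^3}
 <\frac{0.396}{\sqrt p}+\frac1{p^3}.
\]
The last step uses $49\sqrt2+13\sqrt3<91.82$, $\zeta(3)<1.2021$ and
$\pi^3>31$. For $p\ge29$ the right side is less than $0.074<2/27$.
\end{proof}

\section{The affine classes}\label{sec:list}
Taking complements replaces $n$ by $p-n$. It preserves the special
directions, affine equivalence and the two cases of
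Theorem~\ref{thm:reflection}. We may therefore assume that $n<p/2$.

\subsection{The variance table}
Represent labels by integers in $(-2p,2p]$. Table~\ref{tab:V} lists $V$
for $p\le23$. Apart from the starting values, each entry takes one step of
\eqref{eq:recurrence}.

For $p\equiv3\pmod4$, start from the least nonnegative residues of $t^2$.
When $p=7$ these are $0,1,1,2,2,4,4$, with mean $2$, label $1$ and
variance $2$. As the window slides, $u$ runs through this list while
$\psi=2,3,\dots,8$. The increments $2(u-\psi)+6$ are $2,2,0,0,-2,0,-2$, so
\[
 V=2,\,4,\,6,\,6,\,6,\,4,\,4,\,2\quad\text{at}\quad
 w=1,\,5,\,9,\,13,\,-11,\,-7,\,-3,\,1.
\]
The return to the initial value checks the arithmetic. A window is split
when just one of two equal values has been moved, here at $w=9,-11,-3$.
For $p=11,19,23$ the starting triples $(\psi,w,V)$ are $(4,5,8)$,
$(8,13,28)$ and $(8,9,32)$. For $p\equiv1\pmod4$, start from the residues
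of $At^2$ of least absolute value. They have mean $0$, and label $0$ or
$2p$ according as $A$ is a square or not. Then take $(p-1)/2$ steps for
each sign.

\begin{table}[ht]
\centering
\caption{The values $V(w)$. The row for $p=5$ shows $5V(w)$. For $p\le17$,
split labels are starred.}
\label{tab:V}
\medskip
\small
\setlength{\arraycolsep}{3.5pt}
$\begin{array}{l|*{18}{l}}
\hline
|w|&0&2&4&6&8&10&12&14&16&18&20&22&24&26&28&30&32&34\\
\hline
p=5&4&6&14^*&16^*&14&16\\
p=13&8&10&12^*&12^*&14&12&16^*&16^*&16&18&18^*&20^*&18&20\\
p=17&20&16&20^*&20^*&18&22&22^*&26^*&24&28&28^*&30^*&30&30&32^*&30^*&32&28\\
\hline
\end{array}$

\bigskip
\setlength{\arraycolsep}{2.8pt}
$\begin{array}{l|*{23}{l}}
\hline
|w|&1&3&5&7&9&11&13&15&17&19&21&23&25&27&29&31&33&35&37&39&41&43&45\\
\hline
p=7&2&4^*&4&4&6^*&6^*&6\\
p=11&8^*&6&8&10^*&10&12&12^*&14^*&12&14&14^*\\
p=19&24&20&26&24&28&26&28&30&30&32&32&36&32&38&36&40&38&40&40\\
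p=23&34&36&34&36&32&40&38&42&44&44&48&44&52&48&54&50&56&52&56&52&56&54&54\\
\hline
\end{array}$
\end{table}

\subsection{Solving the label equations}
\begin{proposition}\label{prop:solutions}
For $p\le23$ and $n<p/2$ there are, up to order, exactly $26$ feasible
quadruples. They are those in the column of labels of
Table~\ref{tab:representatives}, where rows $24$ and $25$ carry the same
quadruple.
\end{proposition}
\begin{proof}
Because $4n<2p$, the congruence in \eqref{eq:feasible} implies
\begin{equation}\label{eq:abs}
 \sum_i|w_i|\ge4n,\qquad\text{with equality only if all }w_i\ge0.
\end{equation}
All statements about $V$ below are read from Table~\ref{tab:V}.

\smallskip\noindent\emph{The prime $23$.}
Every label satisfies $3|w|\le5V(w)-133$. Summing over the four labels
gives $12n\le5n(23-n)-532$. This is impossible, as $n(103-5n)\le530$ for
every integer $n$.

\smallskip\noindent\emph{The prime $19$.}
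Here $|w|\le2V(w)-37$. Summing gives $n(17-n)\ge74$, which is impossible.

\smallskip\noindent\emph{The prime $17$.}
Here $|w|\le3V(w)-46$, with equality only for $|w|=2,8$. Summing gives
$n(47-3n)\ge184$, which forces $n=8$ and equality throughout. The labels
thus lie in $\{2,8\}$ and sum to $32$, so $\mathbf w=(8,8,8,8)$.

\smallskip\noindent\emph{The prime $13$.}
The quantity $5V(w)-40-2|w|$ is $0$ for $|w|=0,10$, is $2$ for $|w|=24$,
and is at least $6$ otherwise. Its sum over the four labels is at most
$n(57-5n)-160$. This bound is negative for $n\le4$ and at most $2$ for
$n=5,6$. So only $|w|=0,10,24$ can occur, with variances $8,12,18$. The
required totals are $40$ and $42$. With the congruence, they give
$(0,0,10,10)$ for $n=5$ and $(0,0,0,24)$ for $n=6$.

\smallskip\noindent\emph{The prime $11$.}
Since $V\ge6$, we have $n=3,4,5$, with totals $24,28,30$. If three
variances equal $6$, the corresponding labels are $\pm3$, and the fourth
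is congruent to $4n\pm3$ or $4n\pm9$. Its variance must be $6,10,12$
respectively. This leaves
\[
 n=3:\ (3,3,3,3);\qquad n=4:\ (3,3,3,7);\qquad
 n=5:\ (3,3,3,11),\ (3,3,-3,17).
\]
Otherwise the variances are $(6,6,8,8)$ with $n=4$, or $(6,6,8,10)$ or
$(6,8,8,8)$ with $n=5$. For $V=6,8,10$ we have $|w|\le3,5,9$ respectively.
So \eqref{eq:abs} excludes the last pattern and forces $(3,3,5,5)$ and
$(3,3,5,9)$ in the first two.

\smallskip\noindent\emph{The prime $7$.}
Since $V\ge2$, we have $n=2,3$, with totals $10,12$. If three labels are
$\pm1$, the fourth is congruent to $4n\pm1$ or $4n\pm3$, and its variance
must be $4$ or $6$ respectively. This leaves
\begin{align*}
 n=2:&\quad(1,1,1,5),\ (1,1,-1,7);\\
 n=3:&\quad(1,1,1,9),\ (1,1,-1,11),\ (1,-1,-1,13),\ (-1,-1,-1,-13).
\end{align*}
Otherwise $n=3$ and the variances are $(2,2,4,4)$. Two labels are $\pm1$,
and the other two lie in $\{\pm3,\pm5,\pm7\}$ with sum $10$, $12$ or $14$
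modulo $28$. We obtain
\[
 (1,1,3,7),\ (1,1,5,5),\ (1,-1,5,7),\ (-1,-1,7,7),\ (-1,-1,-7,-7).
\]

\smallskip\noindent\emph{The prime $5$.}
For $n=1$ the values of $5V$ sum to $20$. They must be $(4,4,6,6)$, which
gives $(0,0,2,2)$. For $n=2$ they sum to $30$ and must be $(4,6,6,14)$ or
$(4,4,6,16)$. The congruence determines the fourth label from the first
three, giving
\[
 (0,2,2,4),\ (0,2,-2,8),\ (0,-2,-2,-8),\ (0,0,2,6),\ (0,0,-2,10).
\]

Each of the $1+2+6+11+6=26$ quadruples found satisfies
\eqref{eq:feasible}.
\end{proof}

\subsection{Classes and representatives}
A row of Table~\ref{tab:representatives} describes a set as follows.
Define $\ell_i$ and $A_i$ by \eqref{eq:forms} and \eqref{eq:A}. Put
$a_i(t)=p$ if $i{:}t$ is listed under ``Full lines'', and otherwise let
$a_i(t)$ be the least nonnegative residue of $A_it^2+\delta_i$. The set is
\begin{equation}\label{eq:rep}
 \Bigl\{z\in\F_p^2:\sum_ia_i(\ell_i(z))=3n+p\Bigr\}.
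\end{equation}

\begin{table}[htp]
\centering
\caption{The representatives of \cite[Table~3]{Wang}, with $\delta_i$
given modulo $p$. We have added the labels, computed from
$\varepsilon_i=\chi(A_i)$ and $\psi_i\equiv n-\delta_i$, and the number
$N$ from \eqref{eq:N}.}
\label{tab:representatives}
\medskip
\begin{tabular}{rrrrrlllr}
\toprule
Row&$p$&$n$&$r$&$\lambda$&$(\delta_i)$&Full lines&Labels&$N$\\
\midrule
1&5&1&4&4&$(3,3,1,1)$&&$(2,2,0,0)$&1\\
2&5&2&4&4&$(3,4,2,2)$&$1{:}1$&$(6^*,2,0,0)$&1\\
3&5&2&2&3&$(1,4,2,4)$&$1{:}1$&$(4^*,2,0,2)$&1\\
4&5&2&3&2&$(2,2,2,0)$&&$(10,0,0,-2)$&1\\
5&5&2&4&2&$(4,2,0,0)$&&$(-8,0,-2,-2)$&1\\
6&5&2&3&1&$(2,4,0,0)$&&$(0,2,-2,8)$&1\\
\midrule
7&7&2&6&1&$(2,4,0,0)$&&$(7,-1,1,1)$&1\\
8&7&3&6&1&$(2,5,1,1)$&$1{:}1$&$(11^*,-1,1,1)$&1\\
9&7&3&4&5&$(4,1,1,3)$&$1{:}1$&$(3^*,1,1,7)$&1\\
10&7&3&3&6&$(1,5,5,5)$&&$(-13,-1,-1,-1)$&2\\
11&7&3&2&5&$(3,5,3,5)$&&$(-7,-1,-7,-1)$&1\\
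12&7&3&4&1&$(5,5,5,1)$&&$(13,-1,-1,1)$&1\\
13&7&2&5&1&$(6,0,0,0)$&&$(5,1,1,1)$&2\\
14&7&3&5&1&$(6,1,1,1)$&$1{:}1$&$(9^*,1,1,1)$&2\\
15&7&3&4&5&$(5,0,1,3)$&$2{:}0$&$(-1,5,1,7)$&1\\
16&7&3&3&5&$(3,5,5,3)$&&$(7,-1,-1,7)$&2\\
17&7&3&5&1&$(0,0,1,1)$&$1{:}0,\ 2{:}0$&$(5,5,1,1)$&2\\
\midrule
18&11&3&2&8&$(5,5,5,5)$&&$(3,3,3,3)$&3\\
19&11&4&2&8&$(5,6,6,6)$&$1{:}1$&$(7^*,3,3,3)$&3\\
20&11&5&10&2&$(5,7,7,7)$&$1{:}2,\ 1{:}9$&$(11,3,3,3)$&3\\
21&11&4&8&5&$(6,6,0,0)$&&$(3,3,5,5)$&2\\
22&11&5&4&8&$(9,7,3,7)$&&$(17,3,-3,3)$&2\\
23&11&5&9&9&$(0,7,7,1)$&$1{:}0$&$(9,3,3,5)$&2\\
\midrule
24&13&5&12&4&$(9,9,5,5)$&&$(10,10,0,0)$&3\\
25&13&5&5&8&$(5,9,5,9)$&&$(0,10,0,10)$&3\\
26&13&6&4&9&$(6,6,0,6)$&&$(0,0,24,0)$&2\\
\midrule
27&17&8&2&2&$(6,6,6,6)$&&$(8,8,8,8)$&3\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
By Propositions~\ref{prop:criterion}, \ref{prop:large}
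and~\ref{prop:solutions}, the labels of a set with $n<p/2$ form one of the
$26$ quadruples. Different quadruples belong to different classes.
Lemma~\ref{lem:count} gives two classes for $(0,0,10,10)$ at $p=13$. Each
of the other $25$ quadruples has $1\le N\le3$ and contains $N$ equal
labels, so it gives exactly one class. Hence there are $27$ classes with
$n<p/2$. The noncentral ones are those with a split label: two at $p=5$,
three at $p=7$ and one at $p=11$. Adding the complements yields $54$
classes and all the numbers in Table~\ref{tab:spectrum}.

It remains to see that the rows describe these classes. In each row the
labels are feasible, and $r$ is admissible because the signs were computed
from \eqref{eq:A}. The construction in Proposition~\ref{prop:criterion},
with the given $\lambda$, produces a set whose line counts $a_i(t)$ lie in
$[0,p]$ and are congruent to $A_it^2+\delta_i$. So only its full lines
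have to be located. The largest value of a window exceeds the least value
of the preceding window by $p$. Thus \eqref{eq:recurrence} shows that
\[
 \max a_i=p\quad\Longleftrightarrow\quad V(w_i)-V(w_i-4)=p+1-2n.
\]
By Table~\ref{tab:V}, this holds exactly for the indices $i$ listed under
``Full lines''. For such $i$, every root of $A_it^2+\delta_i$ gives a full
line if $w_i$ is not split. If $w_i$ is split, then just one root does,
and we are free to choose which. This agrees with the table, so by
\eqref{eq:incidence} the constructed set is \eqref{eq:rep}.

Finally, rows $24$ and $25$ are inequivalent. Renumbering the directions
takes $r=-1$ only to $-1$, $2$ and $1/2$, none of which equals $5$ in
$\F_{13}$.
\end{proof}

\section{Concluding remarks}
Wang also proves, without computation, that a subset of $\F_p^d$ with
exactly four special classes of hyperplanes is a cylinder over a planar
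set \cite[Theorem~1.4]{Wang}. We have not used that theorem. Combined with
the proof above, it makes the classification computer-free in every
dimension.

Two questions remain. The primes $19$ and $23$ are excluded here by two
rows of Table~\ref{tab:V}; is there an equally short argument covering all
$p\ge19$ at once? For five special directions the projection polynomials
may be cubic, and one may ask whether some substitute for the labels still
separates the line counts from the positions of the directions.

\end{document}
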